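\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Free Khintchine Decomposition without Triangular Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Williams and to Chistyakov and
G\"otze, that every probability measure on the line is the free convolution of
an infinitely divisible measure and countably many indecomposable ones. The
failure of a divisor to be infinitely divisible is measured by a subadditive
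quantity that is at most quadratic in its size. A smallest divisor whose
failure is at least a fixed multiple of its size is then indecomposable. The
same argument applies to multiplicative free convolution on the half-line and
on the circle.
\end{abstract}

\section{Introduction}

Khintchine \cite{Kh} showed that a probability measure on the line factors,
under classical convolution, into an infinitely divisible measure and countably
many indecomposable ones. His proof removes indecomposable factors greedily and
then shows that what is left is infinitely divisible. For the second step, the
remainder is cut into arbitrarily small pieces and the limit theorem for
infinitesimal triangular arrays is applied. Abstract versions of this scheme
are due to Kendall \cite{Ke} and to Ruzsa and Sz\'ekely \cite{RS}.

To state the free analogue, let $(M,\cdot)$ be one of three semigroups:
\begin{itemize}
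\item all probability measures on $\R$, with $\boxplus$;
\item the probability measures on $[0,\infty)$ other than $\delta_0$, with
$\boxtimes$;
\item the probability measures on $\T$ with nonzero first moment, with
$\boxtimes$.
\end{itemize}
We call $\nu$ a \emph{divisor} of $\mu$ if $\mu=\nu\cdot\rho$ for some
$\rho\in M$. A \emph{translate} of $\nu$ is its product with a Dirac mass of
$M$. A measure is \emph{infinitely divisible} if it has an $n$th root for every
$n$. It is \emph{indecomposable} if it is not a product of two non-Dirac
measures, and \emph{prime} if in addition it is not a Dirac mass. An infinite
product is the weak limit of its partial products. As in \cite{W}, Dirac masses
count as indecomposable, so finite products are included.

\begin{theorem}[\cite{W,CG}]\label{main}
Let $\mu\in M$.
\begin{enumerate}
\item There is a weakly compact subset of $M$ that consists of divisors of
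$\mu$ and contains a translate of every divisor of $\mu$.
\item We have $\mu=\mu_0\cdot\mu_1\cdot\mu_2\cdots$, where $\mu_0$ is
infinitely divisible and has no prime divisor, and $\mu_1,\mu_2,\dots$ are
indecomposable.
\end{enumerate}
In each of the three semigroups such a decomposition can fail to be unique.
\end{theorem}

The two earlier proofs follow Khintchine's scheme. Williams \cite{W} shows that
an additive size functional takes all intermediate values on the divisors of a
measure without prime divisors. He builds an infinitesimal array from this and
applies the limit theorems of \cite{BP00} and \cite{BB08}. He also uses
Belinschi's regularity theorem \cite{Be} to make the infinite additive
convolution converge. Chistyakov and G\"otze \cite{CG} adapt the methods of
Kendall's Delphic semigroups, proving the limit theorem for arrays along the
way. They show moreover that $\mu_0$ is a Dirac mass.

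The aim of this paper is to replace the second step of the scheme by a single
minimization. To each divisor $\nu$ of $\mu$ we attach an additive size
$\Lambda(\nu)$ and a subadditive defect $d(\nu)$. The defect is positive when
$\nu$ is not infinitely divisible, and
\[
d(\nu)\le C\Lambda(\nu)^2 .
\]
For $c>0$, the non-Dirac divisors with $d\ge c\Lambda$ therefore cannot be
small, so if there are any, there is a smallest one. If it split, one of the
two parts would again satisfy $d\ge c\Lambda$. Hence it is prime. This needs no
intermediate value argument, no array and no limit theorem. We also avoid
regularity theory, because the centering we use is additive. From free
probability we take only the basic transforms, weak continuity, subordination,
and the analytic description of infinitely divisible measures.

Several ingredients come from earlier work. The use of a size functional and
the greedy step are Khintchine's. Our $\Lambda$ is a one-point version of the
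functional in \cite{W}, where subordination is already used to continue the
Voiculescu transforms of all divisors to a common domain. The quadratic bound
is a form of the approximation $\varphi_\nu(z)\approx z-F_\nu(z)$, which
underlies free limit theory \cite{BP99}. We have not found the defect $d$ or
the minimization argument in the literature.

Section 2 recalls the facts needed for $\boxplus$. Section 3 proves compactness
and Section 4 proves the decomposition, which completes the existence proof on
the line. Sections 5 and 6 treat the half-line and the circle. Section 7
contains two applications: a short proof that $\mu_0$ is a Dirac mass in the
additive case, and the failure of uniqueness.

\section{Background and Notation for Additive Free Convolution}

Let $\cN$ be the convex cone of analytic functions $H$ on the upper half-plane
$\C^+$ with $\Im H\ge0$. Each has a Nevanlinna representation
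\begin{equation}\label{nev}
H(z)=\gamma+\int_{\R\cup\{\infty\}}\frac{1+tz}{t-z}\,d\sigma(t),
\end{equation}
where $\gamma\in\R$, the measure $\sigma$ is finite and positive, and the
kernel equals $z$ at $t=\infty$. We have $H(iy)/iy\to\sigma(\{\infty\})$ as
$y\to\infty$, and $\Im H(z)\ge\sigma(\{\infty\})\Im z$. Also
\[
H(a)-H(b)=(a-b)\int\frac{(1+t^2)\,d\sigma(t)}{(t-a)(t-b)},\qquad
\Im H(b)=\Im b\int\frac{(1+t^2)\,d\sigma(t)}{|t-b|^2}.
\]
Comparing the integrands gives, for each compact $L\subset\C^+$, a constant
$C_L$ with
\begin{equation}\label{harnack}
|H(a)-H(b)|\le C_L\,|a-b|\,\Im H(b)\qquad(H\in\cN,\ a,b\in L).
\end{equation}
In particular, $H$ is a real constant if $\Im H$ vanishes somewhere. By
Montel's theorem, a sequence in $\cN$ that is bounded at one point has a
subsequence converging locally uniformly to a member of $\cN$.

For a probability measure $\nu$ on $\R$, put
\[
G_\nu(z)=\int\frac{d\nu(t)}{z-t},\qquad F_\nu=1/G_\nu,\qquad
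H_\nu(z)=F_\nu(z)-z .
\]
Facts (A1)--(A3) below are from \cite{BV93}, and (A4) is the subordination
theorem \cite{V93,Bi}.
\begin{enumerate}
\item[(A1)] The functions $F_\nu$ are exactly the $F\in\cN$ with
$F(iy)/iy\to1$. Thus $H_\nu\in\cN$, and $H_\nu$ is a real constant exactly when
$\nu$ is a Dirac mass.
\item[(A2)] $F_\nu$ is univalent on the cone $|\Re z|<\Im z$ far from the
origin, and its inverse is defined on a narrower truncated cone. The Voiculescu
transform $\varphi_\nu(w)=F_\nu^{-1}(w)-w$ determines $\nu$. We have
$\varphi_{\nu\boxplus\rho}=\varphi_\nu+\varphi_\rho$ and
$\varphi_{\delta_c}=c$. The operation $\boxplus$ is jointly weakly continuous.
\item[(A3)] $\nu$ is infinitely divisible if and only if $-\varphi_\nu$ extends
to a member of $\cN$. The extensions that occur are the functions \eqref{nev}
with $\sigma(\{\infty\})=0$.
\item[(A4)] If $\nu$ divides $\mu$, there is an analytic $\omega:\C^+\to\C^+$
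with $F_\nu\circ\omega=F_\mu$ and $\omega(iy)/iy\to1$. In particular
$\Im\omega(z)\ge\Im z$.
\end{enumerate}

\section{Compactness of Divisors for Additive Free Convolution}

Fix $\mu$. From now on, constants may depend on $\mu$ but never on its divisor
$\nu$. For $\omega$ as in (A4), we have $\omega(iy)=F_\nu^{-1}(F_\mu(iy))$ for
large $y$. So $\omega$ is unique, and we call it $\omega_\nu$. Define
\begin{equation}\label{hdef}
h_\nu=F_\mu-\omega_\nu=H_\nu\circ\omega_\nu\in\cN,\qquad
\Lambda(\nu)=\Im h_\nu(i).
\end{equation}
Then
\begin{equation}\label{hphi}
h_\nu(iy)=-\varphi_\nu(F_\mu(iy))\qquad\text{for large }y.
\end{equation}
By (A2) and the identity theorem, $h_{\delta_c}=-c$ and
\begin{equation}\label{add}
h_{\alpha\boxplus\beta}=h_\alpha+h_\beta
\qquad\text{whenever $\alpha\boxplus\beta$ divides $\mu$.}
\end{equation}
So $\Lambda$ is additive and $0\le\Lambda(\nu)\le\Lambda(\mu)$. By
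\eqref{hdef} and (A1), $\Lambda(\nu)=0$ only for Dirac masses.

Call a divisor \emph{centered} if $\Re h_\nu(i)=0$, and let $D$ be the set of
centered divisors of $\mu$. By \eqref{add}, every divisor has exactly one
translate in $D$. We write $\mu^*$ for that of $\mu$. Also by \eqref{add}, if
$\alpha$ and $\alpha\boxplus\beta$ are in $D$, then so is $\beta$. For
$\nu\in D$ we have $h_\nu(i)=i\Lambda(\nu)$, so \eqref{harnack} gives, for each
compact $L\subset\C^+$,
\begin{equation}\label{size}
\max_L|h_\nu|\le C_L'\,\Lambda(\nu)\le C_L'\,\Lambda(\mu)\qquad(\nu\in D).
\end{equation}

\begin{theorem}\label{compact}
The set $D$ is weakly compact, and $\nu\mapsto h_\nu$ is continuous on $D$ for
locally uniform convergence.
\end{theorem}

\begin{proof}
For $y>0$, the number $B=\sup_{\nu\in D}|\omega_\nu(iy)|$ is finite by
\eqref{size}. Since $\Im\omega_\nu(iy)\ge y$, for $R>B$ and $\nu\in D$ we have
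\[
y\,|G_\mu(iy)|=y\,|G_\nu(\omega_\nu(iy))|\le\nu([-R,R])+\frac{y}{R-B}.
\]
The left side tends to $1$ as $y\to\infty$. Choosing first $y$ and then $R$
shows that $D$ is tight.

Let $\nu_n\in D$ converge weakly to $\nu$. Write $\mu^*=\nu_n\boxplus\rho_n$
with $\rho_n\in D$. A cluster point $\rho$ of $(\rho_n)$ satisfies
$\mu^*=\nu\boxplus\rho$, so $\nu$ divides $\mu$. By \eqref{size}, $(h_{\nu_n})$
is a normal family. Let $h$ be a subsequential limit and put $\omega=F_\mu-h$.
Then $\Im z\le\Im\omega(z)\le\Im F_\mu(z)$, so $\omega\in\cN$ and
$\omega(iy)/iy\to1$. Since $F_{\nu_n}\to F_\nu$ locally uniformly, we also have
$F_\nu\circ\omega=F_\mu$. Hence $\omega=\omega_\nu$ and $h=h_\nu$. It follows
that $h_{\nu_n}\to h_\nu$ and that $\nu$ is centered.
\end{proof}

This proves Theorem \ref{main}(1) for $\boxplus$. For $\nu\in D$, let $D(\nu)$
be the set of members of $D$ that divide $\nu$. It is compact, being a
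projection of the compact set
$\{(\alpha,\beta)\in D^2:\alpha\boxplus\beta=\nu\}$.

\section{The Khintchine Decomposition for Additive Free Convolution}

Let $\|\cdot\|$ be the maximum norm on the disk $K=\{z:|z-2i|\le1\}$. Define
the \emph{defect} of $\nu\in D$ by
\[
d(\nu)=\inf_{H\in\cN}\|h_\nu-H\circ F_\mu\| .
\]

\begin{lemma}\label{defect}
The function $d$ is continuous on $D$ and has the following properties.
\begin{enumerate}
\item $d(\alpha\boxplus\beta)\le d(\alpha)+d(\beta)$ whenever
$\alpha,\beta,\alpha\boxplus\beta\in D$.
\item If $d(\nu)=0$, then $\nu$ is infinitely divisible.
\item There is a constant $C>0$ with $d(\nu)\le C\Lambda(\nu)^2$ for all
$\nu\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distance to a convex cone is continuous and subadditive. With Theorem
\ref{compact} and \eqref{add}, this gives continuity and (1).

If $d(\nu)=0$, a minimizing sequence in $\cN$ is bounded at $F_\mu(i)$. A
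subsequential limit $H\in\cN$ satisfies $h_\nu=H\circ F_\mu$ on $K$, hence on
$\C^+$. By \eqref{hphi}, $H$ extends $-\varphi_\nu$, and (A3) gives (2).

For (3), take $H=H_\nu$. Let $z\in K$, $a=F_\mu(z)$ and $b=\omega_\nu(z)$.
These points have imaginary part at least $1$ and are bounded by \eqref{size},
so they lie in a compact set $L\subset\C^+$ independent of $\nu$ and $z$. By
\eqref{hdef}, both $a-b$ and $H_\nu(b)$ equal $h_\nu(z)$. So \eqref{harnack}
and \eqref{size} give
\[
|H_\nu(F_\mu(z))-h_\nu(z)|\le C_L|h_\nu(z)|^2\le C\Lambda(\nu)^2 .\qedhere
\]
\end{proof}

The rest of this section uses only the continuity of the convolution and the
following three properties. We list them for use in Sections 5 and 6.
\begin{enumerate}
\item[(P1)] $D$ is a compact set of divisors of $\mu$. It contains the identity
and exactly one translate of each divisor. If it contains $\alpha$ and
$\alpha\cdot\beta$, then it contains $\beta$.
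\item[(P2)] $\Lambda:D\to[0,\infty)$ is continuous and additive, and vanishes
only at the identity.
\item[(P3)] $d:D\to[0,\infty)$ satisfies the conclusions of Lemma \ref{defect}.
\end{enumerate}

\begin{theorem}\label{prime}
A divisor $\nu$ of $\mu$ that is not infinitely divisible has a prime divisor.
\end{theorem}

\begin{proof}
We may assume $\nu\in D$. Then $d(\nu)>0$ and $\Lambda(\nu)>0$. Put
$c=d(\nu)/\Lambda(\nu)$ and
\[
A=\{\alpha\in D(\nu):\ \Lambda(\alpha)>0,\ d(\alpha)\ge c\Lambda(\alpha)\}.
\]
This set contains $\nu$. On $A$ we have $c\Lambda\le d\le C\Lambda^2$, so the
condition $\Lambda>0$ can be replaced by $\Lambda\ge c/C$. Hence $A$ is
compact. Let $\pi$ minimize $\Lambda$ on $A$. It is not a Dirac mass.

Suppose $\pi=\alpha\boxplus\beta$ with neither factor a Dirac mass. After
opposite translations, $\alpha,\beta\in D(\nu)$. Both $\Lambda(\alpha)$ and
$\Lambda(\beta)$ lie strictly between $0$ and $\Lambda(\pi)$, so neither
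measure is in $A$. Therefore
\[
d(\pi)\le d(\alpha)+d(\beta)<c\Lambda(\alpha)+c\Lambda(\beta)=c\Lambda(\pi),
\]
which contradicts $\pi\in A$. So $\pi$ is prime.
\end{proof}

\begin{theorem}\label{decomp}
We have $\mu=\mu_0\boxplus\mu_1\boxplus\mu_2\boxplus\cdots$, where $\mu_0$ is
infinitely divisible and has no prime divisor, and $\mu_1,\mu_2,\dots$ are
indecomposable.
\end{theorem}

\begin{proof}
Put $\rho_0=\mu^*$. Given $\rho_{n-1}\in D$, consider the indecomposable
members of $D(\rho_{n-1})$, which include $\delta_0$. Choose one of them,
$\mu_n$, for which $\Lambda(\mu_n)$ is at least half the supremum of $\Lambda$
over them. Write $\rho_{n-1}=\mu_n\boxplus\rho_n$ with $\rho_n\in D$. Then
$\Lambda(\rho_n)$ is nonincreasing and $\Lambda(\mu_n)\to0$.

Let $\rho$ be a cluster point of $(\rho_n)$, so that
$\Lambda(\rho_n)\to\Lambda(\rho)$. The compact set $D(\rho_n)$ contains all
later terms of the sequence, so it contains $\rho$. An indecomposable
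$\pi\in D(\rho)$ was thus a candidate at every stage, and
$\Lambda(\pi)\le2\Lambda(\mu_n)\to0$. Hence $\rho$ has no prime divisor. By
Theorem \ref{prime}, it is infinitely divisible.

Write $\rho_n=\rho\boxplus\tau_n$ with $\tau_n\in D$. Then
$\Lambda(\tau_n)\to0$, so $\tau_n\to\delta_0$ by (P1) and (P2). The measures
$\kappa_n=\rho\boxplus\mu_1\boxplus\cdots\boxplus\mu_n$ satisfy
$\kappa_n\boxplus\tau_n=\mu^*$. So they lie in $D$, and each of their cluster
points equals $\mu^*$. Hence $\kappa_n\to\mu^*$. We take for $\mu_0$ the image
of $\rho$ under the translation that carries $\mu^*$ to $\mu$.
\end{proof}

\section{Multiplicative Free Convolution on the Positive Half-Line}

Let $\Omega=\C\setminus[0,\infty)$. Let $\cN_+$ be the cone of analytic
functions on $\Omega$ that are real on $(-\infty,0)$ and restrict to members of
$\cN$. These are the functions \eqref{nev} with $\sigma$ carried by
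$[0,\infty]$. For them the formulas preceding \eqref{harnack} give
\begin{equation}\label{harnackplus}
|H(z)-H(i)|\le C_L\Im H(i)\qquad(z\in L)
\end{equation}
for each compact $L\subset\Omega$. So a sequence in $\cN_+$ that is bounded at
a point of $\C^+$ has a subsequence converging locally uniformly on $\Omega$ to
a member of $\cN_+$.

For a probability measure $\nu\ne\delta_0$ on $[0,\infty)$ and $z\in\Omega$,
put
\begin{equation}\label{eta}
\psi_\nu(z)=\int\frac{tz}{1-tz}\,d\nu(t),\qquad
\eta_\nu=\frac{\psi_\nu}{1+\psi_\nu}.
\end{equation}
We use the following facts from \cite[Section 6]{BV93}, \cite{BB05} and
\cite{Bi}.
\begin{enumerate}
\item[(B1)] $\eta_\nu$ maps $\Omega$ into itself and determines $\nu$. It is
negative and strictly increasing on $(-\infty,0)$, with $\eta_\nu(0-)=0$. For
$z\in\C^+$ we have $\arg z\le\arg\eta_\nu(z)<\pi$.
\item[(B2)] The function $\Sigma_\nu(w)=\eta_\nu^{-1}(w)/w$, defined for small
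$w<0$, satisfies $\Sigma_{\nu\boxtimes\rho}=\Sigma_\nu\Sigma_\rho$ and
$\Sigma_{\delta_c}=1/c$. The operation $\boxtimes$ is jointly weakly continuous
on measures other than $\delta_0$.
\item[(B3)] $\nu$ is infinitely divisible if and only if $\Sigma_\nu=e^{-H}$ on
an interval $(-\varepsilon,0)$ for some $H\in\cN_+$.
\item[(B4)] If $\nu$ divides $\mu$, there is an analytic
$\omega_\nu:\Omega\to\Omega$, mapping each of $\C^+$ and $(-\infty,0)$ into
itself, with $\eta_\nu\circ\omega_\nu=\eta_\mu$.
\end{enumerate}

\begin{theorem}
Assertions (1) and (2) of Theorem \ref{main} hold on the half-line.
\end{theorem}

\begin{proof}
We verify (P1)--(P3). By (B1), the function $H_\nu(z)=\log(\eta_\nu(z)/z)$,
taken real on the negative axis, belongs to $\cN_+$. It is constant only when
$\nu$ is a Dirac mass. For a divisor $\nu$ of $\mu$, put
$h_\nu=H_\nu\circ\omega_\nu\in\cN_+$. Then
\[
\omega_\nu=\eta_\mu e^{-h_\nu},\qquad
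h_\nu(x)=-\log\Sigma_\nu(\eta_\mu(x))\quad\text{for small }x<0 .
\]
So $h_\nu$ is additive in $\nu$, and $h_{\delta_c}=\log c$. As in Section 3,
put $\Lambda(\nu)=\Im h_\nu(i)$ and let $D$ be the set of divisors with
$\Re h_\nu(i)=0$. By \eqref{harnackplus}, the bound \eqref{size} holds on
compact subsets of $\Omega$. For (P1) and (P2), it remains to show that $D$ is
compact and that $h_\nu$ is continuous in $\nu$.

Given $\varepsilon>0$, choose $x<0$ with $|\psi_\mu(x)|<\varepsilon$. By
\eqref{size}, there is $s>0$ with $\omega_\nu(x)\le-s$ for all $\nu\in D$.
Hence
\[
\varepsilon>|\psi_\nu(\omega_\nu(x))|\ge\int\frac{st}{1+st}\,d\nu(t)
\ge\tfrac12\,\nu([1/s,\infty)),
\]
and $D$ is tight. Let $\nu_n\in D$ converge weakly to $\nu$, let $h$ be a
subsequential limit of $(h_{\nu_n})$, and put $\omega=\eta_\mu e^{-h}$. On the
negative axis $\psi_{\nu_n}\to\psi_\nu$ locally uniformly, so
$\psi_\nu\circ\omega=\psi_\mu<0$ there. In particular, $\delta_0$ is not in the
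closure of $D$. Taking a cluster point of the cofactors, as in Theorem
\ref{compact}, shows that $\nu$ divides $\mu$. On the negative axis
$\omega=\eta_\nu^{-1}\circ\eta_\mu=\omega_\nu$, so $h=h_\nu$. Thus
$h_{\nu_n}\to h_\nu$ and $\nu\in D$.

For (P3), keep the disk $K$ and put
$d(\nu)=\inf_{H\in\cN_+}\|h_\nu-H\circ\eta_\mu\|$. This is continuous and
subadditive. If $d(\nu)=0$, a limit $H\in\cN_+$ of a minimizing sequence
satisfies $h_\nu=H\circ\eta_\mu$ on $K$, hence on $\Omega$. Then $\nu$ is
infinitely divisible by (B3). Finally, for $(\nu,z)$ in the compact set
$D\times K$, the points $a=\eta_\mu(z)$ and $b=\omega_\nu(z)$ stay in a compact
subset of $\C^+$. Both $a-b=\eta_\mu(z)(1-e^{-h_\nu(z)})$ and
$H_\nu(b)=h_\nu(z)$ are $O(\Lambda(\nu))$. So \eqref{harnack} gives
$\|H_\nu\circ\eta_\mu-h_\nu\|\le C\Lambda(\nu)^2$.

The proofs of Theorems \ref{prime} and \ref{decomp} now apply, with $\boxtimes$
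and $\delta_1$ in place of $\boxplus$ and $\delta_0$.
\end{proof}

\section{Multiplicative Free Convolution on the Unit Circle}

Let $\cC$ be the cone of analytic functions on the unit disk $\DD$ with
nonnegative real part. A Cayley transform turns \eqref{harnack} into
\begin{equation}\label{harnackdisk}
|u(a)-u(b)|\le C|a-b|\Re u(b)\qquad(u\in\cC,\ |a|,|b|\le\tfrac12).
\end{equation}
As with $\cN$, a sequence in $\cC$ that is bounded at one point is a normal
family.

For a probability measure $\nu$ on $\T$, let $m(\nu)$ be its first moment, and
define $\eta_\nu$ on $\DD$ by \eqref{eta}. We use the following facts from
\cite{V87,BV92}.
\begin{enumerate}
\item[(C1)] $\eta_\nu$ maps $\DD$ into itself, with $\eta_\nu(0)=0$ and
$\eta_\nu'(0)=m(\nu)$.
\item[(C2)] $\boxtimes$ is jointly weakly continuous, and
$m(\nu\boxtimes\rho)=m(\nu)m(\rho)$. When $m(\nu)\ne0$, the function
$\Sigma_\nu(w)=\eta_\nu^{-1}(w)/w$ is analytic near $0$ and determines $\nu$.
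We have $\Sigma_{\nu\boxtimes\rho}=\Sigma_\nu\Sigma_\rho$.
\item[(C3)] If $m(\nu)\ne0$, then $\nu$ is infinitely divisible if and only if
$\Sigma_\nu=e^u$ near $0$ for some $u\in\cC$.
\end{enumerate}

\begin{theorem}
Assertions (1) and (2) of Theorem \ref{main} hold on the circle.
\end{theorem}

\begin{proof}
Let $m_0=|m(\mu)|>0$. Every divisor has $m_0\le|m(\nu)|\le1$. Let $D$ be the
set of divisors with $m(\nu)>0$, and put $\Lambda(\nu)=-\log m(\nu)$. The
probability measures on $\T$ form a compact space, so (P1) and (P2) follow from
(C2). It remains to construct $d$.

For $\nu\in D$, the function $u_\nu(z)=1-\eta_\nu(z)/z$ is in $\cC$ by the
Schwarz lemma, and $0\le u_\nu(0)=1-m(\nu)\le\Lambda(\nu)$. By
\eqref{harnackdisk}, $u_\nu=O(\Lambda(\nu))$ on $|z|\le\frac12$.

Put $r=m_0/4$. The Taylor coefficients of $\eta_\nu$ have modulus at most $1$,
so
\[
|\eta_\nu(z)/z-m(\nu)|\le2|z|\le m_0/2\qquad(|z|\le r).
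\]
Let $|w|<m_0r/2$. By Rouch\'e's theorem, the equation $\eta_\nu(z)=w$ has
exactly one solution with $|z|<r$. This solution $z$ is analytic in $w$ and
continuous in $(\nu,w)$, and it satisfies $\Re(1-u_\nu(z))\ge m_0/2$. Using the
principal logarithm, define
\[
h_\nu(w)=-\log(1-u_\nu(z)).
\]
Then $e^{h_\nu}=\Sigma_\nu$ and $h_\nu(0)$ is real, so $h_\nu$ is additive in
$\nu$.

Let $d(\nu)$ be the distance from $h_\nu$ to $\cC$ in the maximum norm on
$|w|\le m_0r/3$. It is continuous and subadditive. If $d(\nu)=0$, then by
normality $h_\nu$ extends to a member of $\cC$, and $\nu$ is infinitely
divisible by (C3). Finally, $z-w=z\,u_\nu(z)=O(\Lambda(\nu))$. Expanding the
logarithm and then using \eqref{harnackdisk}, we get
\[
h_\nu(w)=u_\nu(z)+O(\Lambda(\nu)^2)=u_\nu(w)+O(\Lambda(\nu)^2)
\]
uniformly in $\nu$ and $w$. This proves (P3), and the proofs of Theorems
\ref{prime} and \ref{decomp} apply.
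\end{proof}

\section{Applications}

We first recover, on the line, the sharper form of the decomposition found by
Chistyakov and G\"otze \cite{CG}. They also prove its multiplicative versions,
which we do not reprove. The idea of perturbing a Voiculescu transform comes
from the counterexample to the free Cram\'er theorem in \cite{BV95}.

\begin{theorem}\label{pure}
A probability measure on $\R$ with no prime divisor is a Dirac mass. Hence
every probability measure on $\R$ has the form
$\mu_1\boxplus\mu_2\boxplus\cdots$ with all factors indecomposable.
\end{theorem}

\begin{proof}
Suppose that $\mu$ has no prime divisor and is not a Dirac mass. By Theorem
\ref{prime}, all its divisors are infinitely divisible. In particular
$-\varphi_\mu$ has the form \eqref{nev} with $\sigma\neq0$ carried by $\R$. Put
$d\tau=(1+t^2)\,d\sigma$. Start from a compact interval of positive measure and
halve it repeatedly, keeping a heavier half. This produces an interval
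$I=[a-r,a+r]$ with $\tau(I)>18r^2$. Put
\[
g(w)=\int_I\frac{d\tau(t)}{w-t},\qquad
\varphi_\pm(w)=\frac{g(w)}2\pm\frac{\varepsilon}{(w-a)^2}.
\]
Subtracting $g$ from $\varphi_\mu$ removes $\sigma|_I$ and changes the real
constant. So by (A3), $\varphi_\mu-g=\varphi_\lambda$ for some measure
$\lambda$.

Let $U=\{w\in\C^+:|w-a|>2r\}$. On the semicircle in $\partial U$,
\[
\Im(w+\varphi_\pm(w))\le
\Big(1-\frac{\tau(I)}{18r^2}+\frac{\varepsilon}{4r^3}\Big)\Im w\le0,
\]
provided $\varepsilon>0$ is small. On the rest of $\partial U$ the function
$w+\varphi_\pm(w)$ is real, and $\varphi_\pm$ is bounded on $U$. By the
argument principle, $w+\varphi_\pm(w)$ takes each value $z\in\C^+$ exactly once
in $U$. The resulting inverse is in $\cN$ and differs from $z$ by a bounded
function. By (A1) it equals $F_{\nu_\pm}$ for a probability measure $\nu_\pm$.
Then $\varphi_{\nu_\pm}=\varphi_\pm$, and so
$\mu=\lambda\boxplus\nu_+\boxplus\nu_-$.

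At $w=a+se^{3\pi i/4}$, however, $\Im\varphi_+(w)=\varepsilon s^{-2}+O(s^{-1})$,
which is positive for small $s>0$. By (A3), $\nu_+$ is not infinitely
divisible, a contradiction. The second assertion follows from Theorem
\ref{decomp}.
\end{proof}

We finish with the last assertion of Theorem \ref{main}. As Williams does on
the line, we use fractional powers. In each of the three semigroups, for every
measure $\nu$ and every real $t\ge2$ there is a measure whose transform is
$t\varphi_\nu$, respectively a branch of $\Sigma_\nu^t$; see \cite{NS,BB05} and
\cite[Section 2]{CG}.

\begin{theorem}
In each of the three semigroups, some measure has two decompositions as in
Theorem \ref{main}(2) whose prime factors differ, even up to order and
translation.
\end{theorem}

\begin{proof}
Each semigroup contains a prime $\pi$. On the line this follows from Theorem
\ref{pure}. In the other cases, by Theorem \ref{prime}, it suffices to find a
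measure that is not infinitely divisible. On the half-line,
$\frac12(\delta_0+\delta_1)$ has $\Sigma(w)=2/(1+w)$, whose pole at $-1$
violates (B3). On the circle, $\frac14(3\delta_1+\delta_{-1})$ has
$\eta(-\frac12)=0$, whereas (C3) would give $\eta(z)e^{u(\eta(z))}=z$ on $\DD$.

The measure $\pi^5$ has a decomposition with exactly five prime factors. Taking
$t=5/2$ above, we also have $\pi^5=\kappa\cdot\kappa$ for some $\kappa$. Let
$\kappa=\kappa_0\cdot\kappa_1\cdot\kappa_2\cdots$ be the decomposition
constructed in Theorem \ref{decomp}. There $\Lambda(\kappa_n)\to0$, so
$\kappa_n$ tends to the identity, and
\[
\pi^5=\kappa_0^2\cdot\kappa_1\cdot\kappa_1\cdot\kappa_2\cdot\kappa_2\cdots .
\]
If $\kappa_0^2$ has no prime divisor, this is a decomposition of the required
kind, and its number of prime factors is even or infinite. Otherwise, apply the
construction of Theorem \ref{decomp} to $\kappa_0^2$ and interleave its
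indecomposable factors with those above. This case needs one more argument,
since the count could then be five. We avoid it by choosing $\kappa_0$ to be a
Dirac mass, which is possible by Theorem \ref{pure} on the line and by
\cite{CG} in the multiplicative cases. Then $\kappa_0^2$ is a Dirac mass, and
the two decompositions have different numbers of prime factors.
\end{proof}

The appeal to \cite{CG} in the last step only ensures that $\kappa_0^2$ has no
prime divisor. In the formulation of \cite{W}, where $\mu_0$ is merely required
to be infinitely divisible, the displayed decomposition already proves
non-uniqueness.

\end{document}
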